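# Elementary Transfinite Recursion Survives Set Forcing but Not Class Forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Gödel–Bernays set theory there are well-orders longer than the ordinals, and the principle ETR of elementary transfinite recursion allows first-order recursion along them. Hamkins and Woodin asked whether forcing preserves ETR and whether it can add new order types. They left both questions open even for a Cohen real. We show that set forcing over a model of ETR preserves ETR and adds no order types, whereas without ETR a Cohen real can add one. We then show, assuming only the consistency of ETR, that tame class forcing can add a well-order longer than all old ones and destroy ETR, without adding any sets.

## I. Introduction

Forcing adds no ordinals. The usual proof compares the rank of a set with the rank of its name, so it depends on representing well-orders by von Neumann ordinals. In Gödel–Bernays set theory GBC, class well-orders such as $\mathrm{Ord}+1$ have no such representatives. These orders matter because they measure the length of class recursions. The principle ETR says that every first-order recursion along a class well-order has a solution. It is equivalent to the existence of iterated truth predicates and to the determinacy of clopen class games [4], [5]. Its restriction to length $\mathrm{Ord}$ is equivalent to the class forcing theorem [6].

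Hamkins and Woodin [2, Questions 1 and 3] ask the following, for both set forcing and class forcing. The questions originate with Gitman and Hamkins, and the first also appears in Williams [3, Question 1.36].

1. Does forcing preserve ETR?
2. After forcing over a model of GBC, is every class well-order isomorphic to one from the ground model? Is this so if the ground model satisfies ETR?

We answer every case.

| | Set forcing | Tame class forcing |
|---|---|---|
| Is ETR always preserved? | Yes (Corollary 12) | No (Theorem 35) |
| Are all order types old, assuming ETR? | Yes (Corollary 12) | No (Theorem 35) |
| Are all order types old, assuming only GBC? | No (Theorem 17) | No (Theorem 35) |

Our approach resembles that of de Jong, Kraus, Nordvall Forsberg and Xu [1]. They treat ordinals as ordered structures, compare them by simulations, and place them inside a larger world of marked well-founded relations, from which the rank function leads back to the ordinals. Class well-orders must also be treated structurally. To bound a new well-order, or to build one, we therefore construct a well-founded relation that simulates the orders in question, and then rank it.

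For the upper bound, the obvious relation consists of pairs of a condition and a point, with $(q,b)$ below $(p,a)$ when $q$ extends $p$ and forces $b<a$. This fails already for finite orders. Let $m$ be the position of the first $1$ in a Cohen real, and order $\{0,\dots,m\}$ in reverse. Then the pairs $(0^i,i)$ form an infinite descending sequence. The remedy is to hold the condition fixed and to let *names* for points vary. This relation is well-founded, and mixing supplies enough names to make it as tall as we need.

In the second part of the paper we pass to class forcing. We take a model generated by a tower of marked well-founded relations, which contains each level of the tower but not the whole tower. The model can still recognize the ordinals $\kappa$ for which the whole construction succeeds over $V_\kappa$. After we shoot a club through these ordinals, the local constructions assemble into one well-founded relation that simulates every old well-order. Recursion along its ranking would collect all the generating classes into a single class, and forcing cannot do that.

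### A. Summary of contributions

- We show that set forcing preserves ETR and, over models of ETR, adds no order types (Corollary 12). The same holds for every pretame forcing with a fusion system (Theorem 11).
- We show that, without ETR, a Cohen real can add a class well-order isomorphic to no old one (Theorem 17).
- We show that tame class forcing can add a well-order longer than all old ones and destroy ETR (Theorem 35).

### B. Related work

The strongest earlier results we know of are those of Hamkins and Woodin [2]. They prove that pretame forcing preserves ETR and adds no order types under either of two extra hypotheses: the forcing is countably strategically closed, or the ground model satisfies open class determinacy. The first hypothesis excludes every forcing that adds a real. The second is strictly stronger than ETR [7], [8]. Theorem 11 contains the first of these results, and Theorem 35 shows that open determinacy cannot be weakened to ETR in the second.

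We use two facts from [2], recalled as Lemmas 5 and 7. The argument of Lemma 4 also occurs there in special cases.

Several other ingredients have precedents. Fusion systems are modelled on Baumgartner's Axiom A [9]. The coding of truth by order types in Section II-D is analogous to constructions in computable structure theory [10]. Building a model of ETR by repeatedly solving definable recursions is as in Williams [11]. Club shooting is classical [12], and stationary classes are studied in [13].

### C. Setting, assumptions, and notation

GBC has comprehension for first-order formulas with class parameters, class Replacement, and global choice in the form of a bijection $\mathrm{Ord}\to V$. The theory $\mathrm{GBC}^-$ omits Power Set and includes Collection. We write $A_x=\{y:(x,y)\in A\}$ for the *sections* of a class $A$.

Models are written $(M,\mathcal X)$, with sets $M$ and classes $\mathcal X$. They are countable, so that generic filters exist, but may be ill-founded. A *standard* number is a natural number of the metatheory. All other notions are interpreted in the model at hand. In particular, embeddings and isomorphisms must be classes of that model.

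A class forcing $\mathbb P$ is *pretame* if, for every condition $p$ and every set-indexed family of dense classes $D_i$, there are $q\le p$ and a set of sets $d_i\subseteq D_i$, each predense below $q$. We use the following standard facts [14], [15], [2]. For pretame $\mathbb P$, the forcing relation of each first-order formula with class names is a class of the ground model. Every such statement true in the extension $(M[G],\mathcal X[G])$ is forced by a condition in $G$. The extension satisfies $\mathrm{GBC}^-$, has the same ordinals, and keeps ground-model well-orders well-founded. A pretame forcing is *tame* if it forces Power Set. Classes of the ground model are called *old*.

## II. Class well-orders and set forcing

We first review the passage from well-founded relations to well-orders. We use it to prove the preservation theorem, and then show what goes wrong without ETR. Sections II-A to II-C need only $\mathrm{GBC}^-$.

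### A. Well-orders and well-founded relations

**Definition 1** (Ranking, embedding). A class relation $(X,\prec)$ is *well-founded* if it has no infinite descending sequence. Equivalently, every nonempty subclass has a minimal element. A *ranking* of $X$ by a class well-order $\Gamma$ is a map $\pi:X\to\Gamma$ such that $x'\prec x$ implies $\pi(x')<\pi(x)$. A ranking of one well-order by another is an *embedding*.

Well-foundedness is a first-order property, so models with the same sets agree about it.

**Lemma 2.** *Every embedding $f:\Gamma\to\Gamma$ satisfies $f(x)\ge x$. Hence no well-order embeds into a proper initial segment of itself. An isomorphism between well-orders is the identity on any common initial segment.*

*Proof.* If $x$ is least with $f(x)<x$, then $f(f(x))<f(x)$, a contradiction. For the last claim, an isomorphism that fixes all predecessors of a point $x$ of the common segment sends $x$ to the least remaining point, which is $x$. ∎

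We compare relations by a one-sided, relational analogue of the simulations of [1].

**Definition 3** (Simulation). A *simulation* of $(X,\prec)$ in $(Y,\prec)$ is a class relation ${\sim}\subseteq X\times Y$ such that

1. every $x\in X$ is related to some $y\in Y$; and
2. if $x\sim y$ and $x'\prec x$, then $x'\sim y'$ for some $y'\prec y$.

**Lemma 4.** *If $X$ has a simulation in $Y$, and $Y$ is ranked by $\Gamma$, then $X$ is ranked by $\Gamma$.*

*Proof.* Let $\pi$ rank $Y$, and put $\rho(x)=\min\{\pi(y):x\sim y\}$. Suppose that $x'\prec x$ and that $y$ attains the minimum for $x$. Choose $y'\prec y$ with $x'\sim y'$. Then $\rho(x')\le\pi(y')<\pi(y)=\rho(x)$. ∎

**Lemma 5** ([2, §3]). *Every well-founded class relation is ranked by a class well-order.*

*Proof.* The Kleene–Brouwer order on the finite descending sequences, taken with respect to a global well-order, is a well-order. Relate each point to the sequences that end with it, and apply Lemma 4. ∎

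### B. Recursion along class well-orders

**Definition 6** (ETR). For a class well-order $\Gamma$, the scheme $\mathrm{ETR}_\Gamma$ says that for every first-order $\varphi$ and every class $A$ there is a class $H\subseteq\Gamma\times V$ with
$$H_\gamma=\{x:\varphi(x,\gamma,H{\restriction}\gamma,A)\}\qquad\text{for all }\gamma\in\Gamma,$$
where $H{\restriction}\gamma=\{(\delta,x)\in H:\delta<\gamma\}$. The scheme ETR asserts this for all $\Gamma$.

Recursion along old well-orders survives forcing, because a name for the solution can be built by recursion in the ground model.

**Lemma 7** (Gitman and Hamkins; see [2, Main Theorem (2)]). *A pretame forcing extension of a model of $\mathrm{GBC}^-+\mathrm{ETR}$ satisfies $\mathrm{ETR}_\Lambda$ for every old class well-order $\Lambda$.* ∎

### C. Set forcing preserves ETR

Our argument applies to more than set forcing at no extra cost.

**Definition 8** (Fusion system). A *fusion system* for $\mathbb P$ consists of a class $N$, a binary relation $\to$ on $N$, and a map $s\mapsto p_s$ from $N$ to $\mathbb P$, such that:

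- **(F1)** every condition has an extension of the form $p_s$, and $s\to t$ implies $p_t\le p_s$;
- **(F2)** for every $s$ and every dense class $D$, there are $t$ with $s\to t$ and a set $d\subseteq D$ predense below $p_t$;
- **(F3)** for every infinite sequence $s_0\to s_1\to\cdots$, the conditions $p_{s_i}$ have a lower bound.

**Example 9.** For a set forcing, take $N=\mathbb P$ and $p_s=s$, and let $\to$ be equality. This also works for a class forcing whose antichains are all sets: in (F2), let $d$ be a maximal antichain contained in $D$.

For a countably strategically closed forcing, let $N$ consist of the finite plays that follow the strategy and end with one of its moves. Let $p_s$ be the last move, and let $s\to t$ mean that $t$ continues $s$ by one round. For (F2), have the opponent play some $q\in D$, and take $d=\{q\}$.

The next result does not need ETR.

**Proposition 10.** *Let $\mathbb P$ be pretame and have a fusion system in the ground model. For every class well-order $\Gamma$ of the extension, some old class well-order does not embed into $\Gamma$.*

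*Proof.* By global choice in the extension, we may assume that the points of $\Gamma$ are ordinals. Fix a name $\dot\Gamma$ and a condition $r\in G$ forcing that $\dot\Gamma$ well-orders a class of ordinals.

In the ground model, let $Y$ be the class of pairs $(s,\tau)$, where $s\in N$, $p_s\le r$, and $\tau$ is a set name. Put
$$(t,\sigma)\prec(s,\tau)\iff s\to t\ \text{ and }\ p_t\Vdash\sigma<_{\dot\Gamma}\tau .$$
Suppose that $(s_i,\tau_i)_{i<\omega}$ is descending. By (F3), a single condition below $r$ forces $\tau_{i+1}<_{\dot\Gamma}\tau_i$ for all $i$, contrary to the choice of $r$. So $Y$ is well-founded, and by Lemma 5 it is ranked by an old well-order $\Lambda$.

We show that $\Lambda+1$ does not embed into $\Gamma$. Otherwise, some $p\le r$ forces a class name $\dot e$ to be such an embedding. For $\lambda\in\Lambda+1$, define in the ground model
$$\lambda\sim(s,\tau)\iff p_s\le p\ \text{ and }\ p_s\Vdash\tau=\dot e(\check\lambda).$$

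*Claim.* If $p_s\le p$ and $\lambda\in\Lambda+1$, then $\lambda\sim(t,\sigma)$ for some $t$ with $s\to t$ and some $\sigma$.

Let $D$ be the dense class of conditions $q$ that are either incompatible with $p$, or extend $p$ and force $\dot e(\check\lambda)=\check\alpha_q$ for some ordinal $\alpha_q$. Take $t$ and $d$ as in (F2). Discard from $d$ the conditions incompatible with $p$. Since $p_t\le p$, the remaining set is still predense below $p_t$. Now
$$\sigma=\{(\check\beta,q):q\in d,\ \beta<\alpha_q\}$$
is a set name. A generic filter containing $p_t$ meets $d$, and for every $q\in d$ in the filter, $\alpha_q$ is the value of $\dot e(\check\lambda)$. Thus $p_t\Vdash\sigma=\dot e(\check\lambda)$, which proves the claim.

By the claim and (F1), every $\lambda$ is related to a point of $Y$. Suppose that $\lambda\sim(s,\tau)$ and $\mu<\lambda$. The claim gives $\mu\sim(t,\sigma)$ with $s\to t$. Since $p$ forces $\dot e$ to be increasing, $(t,\sigma)\prec(s,\tau)$. Hence $\sim$ is a simulation of $\Lambda+1$ in $Y$. By Lemma 4, $\Lambda+1$ embeds into $\Lambda$, contrary to Lemma 2. ∎

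We can now prove the first main result.

**Theorem 11.** *Let $\mathbb P$ be a pretame forcing with a fusion system in a model of $\mathrm{GBC}^-+\mathrm{ETR}$. In every extension by $\mathbb P$, each class well-order is isomorphic to an old one, and ETR holds.*

*Proof.* Given $\Gamma$, use Proposition 10 to choose an old $\Lambda$ that does not embed into $\Gamma$. By Lemma 7, we may define by recursion along $\Lambda$
$$h(\lambda)=\min\bigl(\Gamma\setminus\{h(\mu):\mu<\lambda\}\bigr),$$
for as long as the class on the right is nonempty. The map $h$ is increasing, so it cannot be total. If $\lambda$ is the first point at which it is undefined, then $h$ is an isomorphism from the old well-order $\{\mu\in\Lambda:\mu<\lambda\}$ onto $\Gamma$.

Any recursion along $\Gamma$ can be transported along $h$ to this old well-order, where Lemma 7 provides a solution. ∎

**Corollary 12.** *Every set forcing extension of a model of $\mathrm{GBC}+\mathrm{ETR}$ satisfies $\mathrm{GBC}+\mathrm{ETR}$, and each of its class well-orders is isomorphic to an old one.* ∎

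### D. Revisiting the Cohen real

In Theorem 11, ETR turns a bound on a well-order into an isomorphism. We show that GBC cannot do this, even for suborders of an old well-order. We work in GBC and order $\mathrm{Ord}^n$ lexicographically.

**Definition 13** (Large class). Let $n$ be standard. A subclass of the singleton $\mathrm{Ord}^0$ is *large* if it is nonempty. A class $X\subseteq\mathrm{Ord}^{n+1}$ is *large* if $X_\alpha$ is large for all sufficiently large $\alpha$.

Largeness is absolute to forcing extensions, since its definition quantifies only over ordinals.

**Lemma 14.** *Let $X\subseteq\mathrm{Ord}^n$ be large. Then*

1. *$\mathrm{Ord}^n$ embeds into $X$; and*
2. *the range of every embedding $\mathrm{Ord}^n\to\mathrm{Ord}^n$ meets $X$.*

*Proof.* (1) Send $(t_1,\dots,t_n)$ to $(\alpha_1,\dots,\alpha_n)$, where $\alpha_i=b_i+t_i$ and $b_i$ is least such that the section of $X$ at $(\alpha_1,\dots,\alpha_{i-1},\alpha)$ is large for all $\alpha\ge b_i$.

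(2) We use induction, the case $n=0$ being trivial. Let $e$ embed $\mathrm{Ord}^{n+1}$ into itself, and choose $b$ such that $X_\alpha$ is large for all $\alpha\ge b$. For $t\in\mathrm{Ord}^n$, let $h(t)$ be the first coordinate of $e(b,t)$. The function $h$ is nondecreasing, and $h(t)\ge b$ by Lemma 2. It is bounded by the first coordinate of $e(b+1,0,\dots,0)$, so its values form a set.

Every subset of $\mathrm{Ord}^n$ has an upper bound. By Replacement, $h$ therefore has a constant value $\alpha\ge b$ on a nonempty final segment. This segment is large, so it contains a copy of $\mathrm{Ord}^n$ by (1). Restricting $e$ to this copy gives an embedding of $\mathrm{Ord}^n$ into $\{\alpha\}\times\mathrm{Ord}^n$. By the induction hypothesis, its range meets $\{\alpha\}\times X_\alpha$. ∎

**Definition 15** (The order $X_\sigma$). Fix a class $A$. For a prenex sentence $\sigma=Q_1x_1\cdots Q_nx_n\,\theta$ in the language $\{\in,A\}$, let
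$$X_\sigma=\{(\alpha_1,\dots,\alpha_n):\ Q_1x_1\in V_{\alpha_1}\cdots Q_nx_n\in V_{\alpha_n}\ \theta\}\subseteq\mathrm{Ord}^n .$$

The definition uses only satisfaction in set structures, so these orders are the sections of a single class.

**Lemma 16.** *Let $\sigma$ be standard. If $\sigma$ is true, then $X_\sigma$ is large. If $\sigma$ is false, then the complement of $X_\sigma$ is large.*

*Proof.* Suppose that the first $i$ quantifiers have been bounded by $V_{\alpha_1},\dots,V_{\alpha_i}$. There are only set many relevant tuples $(x_1,\dots,x_i)$. By Collection, every sufficiently large $V_{\alpha_{i+1}}$ contains a witness, or a counterexample, for the next quantifier at each tuple that has one. Bounding that quantifier by $V_{\alpha_{i+1}}$ then leaves the truth value unchanged. So the bounded sentence agrees with $\sigma$ on a large class of tuples. ∎

The hypothesis of the next theorem holds, for example, for any model of $\mathrm{ZFC}+V{=}L$ with its definable classes.

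**Theorem 17.** *Let $(M,\mathcal X)$ be a model of GBC in which every class is first-order definable from one class $A\in\mathcal X$ and set parameters. After adding a Cohen real, there is a class well-order isomorphic to no old one.*

*Proof.* We may assume that a global well-order is definable from $A$ without parameters. In $M$, recursively enumerate the prenex sentences as $(\sigma_k)_{k<\omega}$, each occurring unboundedly often. Let $n_k$ be the number of quantifiers in $\sigma_k$. The classes $X_\sigma$ are always computed in the ground model. For $c\in2^\omega$, define a sum of blocks
$$\Gamma_c=\sum_{k<\omega}\begin{cases}X_{\sigma_k}&\text{if }c(k)=0,\\ \mathrm{Ord}^{n_k}&\text{if }c(k)=1.\end{cases}$$
This is a suborder of the old well-order $\sum_k\mathrm{Ord}^{n_k}$.

Suppose that some $p\in2^{<\omega}$ forces $\dot f$ to be an isomorphism from $\Gamma_{\dot c}$ to an old order $\Lambda$. Fix formulas defining $\dot f$ and $\Lambda$ from $A$ and a parameter $a$. Our supposition is then a first-order property of $(p,a)$ over $(M,\in,A)$. By passing to the least pair with this property, we may assume that $p$, $\dot f$ and $\Lambda$ are definable without set parameters.

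Let $c$ be any Cohen real extending $p$. For $k\ge|p|$ and $i<2$, let $c^{k,i}$ be $c$ with its $k$th bit set to $i$. These reals are generic, extend $p$, and generate the same extension. Evaluating $\dot f$ at them gives isomorphisms
$$g_k=(\dot f_{c^{k,1}})^{-1}\circ\dot f_{c^{k,0}}:\ \Gamma_{c^{k,0}}\to\Gamma_{c^{k,1}},$$
uniformly definable in $k$. By Lemma 2, $g_k$ is the identity on the blocks before the $k$th. Hence $g_k$ or its inverse maps one of the two $k$th blocks, $X_{\sigma_k}$ and $\mathrm{Ord}^{n_k}$, onto an initial segment of the other.

Suppose that $\sigma_k$ is standard. If it is true in $(M,\in,A)$, then the two blocks embed into each other by Lemmas 14(1) and 16. By Lemma 2, $g_k$ maps the one onto the other. If it is false, then the blocks are not isomorphic, by Lemma 16 and by Lemma 14(2) applied in the extension.

Thus a standard prenex sentence $\sigma$ is true in $(M,\in,A)$ if and only if $p$ forces that, for some $k\ge|p|$ with $\sigma_k=\sigma$, the map $g_k$ carries the $k$th block onto the $k$th block. This defines truth over $(M,\in,A)$ without parameters, contrary to Tarski's theorem. ∎

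## III. From set forcing to class forcing

We now show that the fusion system cannot be omitted from Theorem 11. We first express ETR in terms of marked well-founded relations, and use these to generate a ground model. We then force over it to add one relation that simulates all of them.

### A. Marked well-founded relations

In this section, relations are regarded as relations on all of $V$ unless a domain is specified.

**Definition 18** (Kernel). A *kernel* of a relation $\prec$ is a marking in which a point is marked exactly when none of its predecessors is. That is, it is a class $K$ with
$$x\in K\iff\text{there is no }y\prec x\text{ with }y\in K.$$

A well-founded relation has at most one kernel, since two kernels cannot have a minimal point of disagreement.

**Lemma 19.** *Over GBC, ETR holds if and only if every well-founded class relation has a kernel.*

*Proof.* Assuming ETR, rank the relation by Lemma 5 and define the kernel by recursion on ranks.

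Conversely, ETR is equivalent over GBC to the determinacy of clopen class games [4, Theorem 9]. Such a game is played on a well-founded tree. By adding one further move at some terminal positions, we may assume that a player loses exactly when unable to move. Let $K$ be the kernel of the relation "$y$ is reached from $x$ in one move". From a position outside $K$ one can move into $K$, and every move from a position in $K$ leaves $K$. So moving into $K$, using global choice, is a winning strategy. It wins for the first player if the root is outside $K$, and for the second player otherwise. ∎

For a class $A$, let $U(A)$ be the usual universal $\Sigma_1(A)$ class. It is defined from $A$ by a fixed first-order formula, and every $\Sigma_1(A)$ class is one of its sections. Here and below, definitions may use set parameters.

**Definition 20** (Union of well-founded relations, $R(A)$). Write $y\prec_e x$ for $(y,x)\in U(A)_e$. The relation $R(A)$ is the disjoint union of those $\prec_e$ that are well-founded:
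$$R(A)=\{((e,y),(e,x)):\ {\prec_e}\text{ is well-founded and }y\prec_e x\}.$$

This relation is well-founded, and it too is defined from $A$ by a fixed first-order formula.

**Lemma 21.** *Let $K$ be the kernel of $R(A)$.*

1. *Every well-founded $\Sigma_1(A)$ relation has a section of $K$ as its kernel.*
2. *Every $\Sigma_1(A)$ class is $\Delta_1(K)$.*

*Proof.* If $\prec_e$ is well-founded, then $K_e$ is its kernel. For (2), let $X$ be $\Sigma_1(A)$, and let $e$ be an index of the well-founded relation $\{((0,x),(1,x)):x\in X\}$. Then $x\in X$ if and only if $(1,x)\notin K_e$. ∎

### B. Towers and the ground model

**Definition 22** (Tower). Let $\nu\le\omega$. A *tower of height $\nu$* is a class $Z\subseteq\nu\times V$ such that $Z_{k+1}$ is a kernel of $R(Z_k)$ whenever $k+1<\nu$. Its *base* is $Z_0$.

**Lemma 23.** *If $\mathrm{GBC}+\mathrm{ETR}$ is consistent, then some countable model of GBC has a tower whose base is a bijection $\mathrm{Ord}\to V$ and whose height exceeds every standard number. The model can be taken elementarily equivalent to any given model of $\mathrm{GBC}+\mathrm{ETR}$. Moreover, every model of Kelley–Morse set theory with global choice has such a tower.*

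*Proof.* By Lemma 19, a model of ETR has towers of every standard height over any base. Compactness and the Löwenheim–Skolem theorem give a countable elementarily equivalent model with a tower of nonstandard finite height.

In Kelley–Morse set theory, induction gives a unique tower of each finite height over a given base. Comprehension gives their union, which has height $\omega$. ∎

For the rest of the section, fix such a model $(M,\mathcal Y)$, with a tower $Z$ of height $\nu$ and base $E$. Let $\mathcal X\subseteq\mathcal Y$ consist of the classes that are first-order definable from $Z_k$ for some **standard** $k$. Our ground model is $(M,\mathcal X)$.

**Proposition 24.** *Every class in $\mathcal X$ is $\Sigma_1(Z_k)$ for some standard $k$, and $(M,\mathcal X)$ satisfies $\mathrm{GBC}+\mathrm{ETR}$.*

*Proof.* For standard $k$ and $n\ge1$, every $\Sigma_n(Z_k)$ class is $\Delta_1(Z_{k+n})$. The case $n=1$ is Lemma 21(2). A $\Sigma_{n+1}(Z_k)$ class is a projection of the complement of a $\Sigma_n(Z_k)$ class. By induction it is $\Sigma_1(Z_{k+n})$, and hence $\Delta_1(Z_{k+n+1})$. This proves the first statement.

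In particular, $Z_k$ is definable from $Z_{k+1}$. So any finitely many classes in $\mathcal X$ are definable from one $Z_k$, which gives first-order comprehension. Replacement is inherited from $\mathcal Y$, and $E$ witnesses global choice. Finally, every well-founded relation in $\mathcal X$ has a kernel in $\mathcal X$ by Lemma 21(1), so ETR holds by Lemma 19. ∎

### C. Local towers and the forcing

The following definitions are made in $(M,\mathcal X)$, with $\kappa$ ranging over limit ordinals above $\omega$. For $a\subseteq V_\kappa$, let $R^\kappa(a)$ be the relation obtained by evaluating the definition of $R$ in $(V_\kappa,\in,a)$. It need not be well-founded, because $V_\kappa$ can miss a descending sequence whose ranks are cofinal in $\kappa$.

**Definition 25** (Local tower, sound ordinal). A *local tower on $\kappa$ of height $n$* is a set $z\subseteq n\times V_\kappa$ such that $z_0=E\cap V_\kappa$, and $z_{k+1}$ is a kernel of $R^\kappa(z_k)$ on $V_\kappa$ whenever $k+1<n$.

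The ordinal $\kappa$ is *sound* if it carries a local tower $z$ of height $\nu$ such that $R^\kappa(z_k)$ is well-founded for every $k<\nu$.

Well-foundedness in this definition is evaluated in $M$, not in $V_\kappa$.

**Lemma 26.** *Let $z$ witness that $\kappa$ is sound. Every local tower $z'$ on $\kappa$ of height $n\le\nu$ equals $z{\restriction}n$.*

*Proof.* We use induction on $k$ in $M$. The bases agree. If $z'_k=z_k$ and $k+1<n$, then $z'_{k+1}$ and $z_{k+1}$ are kernels of the same well-founded relation, so they agree too. ∎

We write $z^\kappa$ for the unique witness to the soundness of $\kappa$, and put
$$\mathfrak A^\kappa_k=(V_\kappa,\in,z^\kappa{\restriction}(k+1))\qquad(k<\nu).$$
The class of sound ordinals and the map $\kappa\mapsto z^\kappa$ are definable from $E$ and $\nu$, so they belong to $\mathcal X$.

Consider the formulas "$P$ is a tower of height $n$" and "$w\mathrel{R(P_k)}v$", in the language with $\in$ and a predicate $P$, with free variables $n,k,w,v$. Let $\Phi$ be the standard finite set of their subformulas. We write $\mathfrak A\preceq\mathfrak B$ if $\mathfrak A$ is a substructure of $\mathfrak B$ and the formulas in $\Phi$ are absolute between them.

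**Lemma 27.**

1. *There is a club class $B\in\mathcal Y$ consisting of sound ordinals.*
2. *For each standard $k$, there is a club class $B^k\in\mathcal X$ such that $\mathfrak A^\kappa_k\preceq(V,\in,Z{\restriction}(k+1))$ for every sound $\kappa\in B^k$.*

*Proof.* (1) By reflection in $(M,\mathcal Y)$, there is a club of limit ordinals $\kappa>\omega$ with $(V_\kappa,\in,Z\cap V_\kappa)\preceq(V,\in,Z)$. For such $\kappa$, the set $z=Z\cap V_\kappa$ is a local tower of height $\nu$. Each $R^\kappa(z_k)$ is the restriction of $R(Z_k)$ to $V_\kappa$, so it is well-founded.

(2) Since $k$ is standard, $Z{\restriction}(k+1)$ belongs to $\mathcal X$. Apply reflection to this class in $(M,\mathcal X)$ to obtain $B^k$. For $\kappa\in B^k$, its intersection with $V_\kappa$ is a local tower of height $k+1$. If $\kappa$ is sound, this local tower is $z^\kappa{\restriction}(k+1)$ by Lemma 26. ∎

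**Definition 28** (The forcing $\mathbb S$). A condition of $\mathbb S$ is a set of sound ordinals that contains the supremum of each of its nonempty subsets. Conditions are ordered by end-extension.

**Proposition 29.** *Over $(M,\mathcal X)$, the forcing $\mathbb S$ is tame and adds no sets. If $G$ is generic, then $C=\bigcup G$ is a club class of sound ordinals, and $C\cap B^k$ is unbounded for every standard $k$.*

*Proof.* Let $p$ be a condition, and let $(D_i)_{i<\delta}\in\mathcal X$ be a family of dense open classes. Working in $(M,\mathcal Y)$, we build a descending sequence $(p_i)_{i\le\delta}$ with $p_0=p$. Using global choice, let $p_{i+1}$ be a proper extension of $p_i$ that lies in $D_i$ and has its maximum in $B$. At a limit stage, take the union of the earlier conditions and add its supremum. This supremum lies in $B$, so it is sound and we obtain a condition.

The condition $p_\delta$ lies in every $D_i$. Since the two models have the same sets, $\bigcap_{i<\delta}D_i$ is dense in $(M,\mathcal X)$ as well.

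This distributivity gives pretameness, with singletons as the predense sets. It also shows that densely many conditions decide all the statements $\check x\in\dot a$, for $x$ in a given old set. Thus no old set gains a subset. An $\in$-minimal new set would be a subset of an old $V_\alpha$, so there are no new sets. In particular, Power Set is preserved.

Every bounded part of $C$ lies in a condition that is an initial segment of $C$, so $C$ is closed. For standard $k$, the class $B\cap B^k$ is a club in $\mathcal Y$, so $B^k$ contains unboundedly many sound ordinals. Hence, for each $\beta$, the conditions whose maximum lies in $B^k\setminus\beta$ form a dense class in $\mathcal X$. Genericity gives the remaining claims. ∎

Fix a generic $G$. The extension is $(M,\mathcal X[G])$, and it satisfies GBC.

### D. A well-order longer than all old ones

We now combine the local relations into one. A descending step may move to a larger ordinal of $C$, provided that the local towers cohere.

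**Definition 30** (The relation $T$). Let $T\in\mathcal X[G]$ be the class of triples $(k,\alpha,v)$ with $k<\nu$, $\alpha\in C$ and $v\in V_\alpha$. Triples with different first coordinates are unrelated, and
$$(k,\beta,w)\prec(k,\alpha,v)\iff\alpha\le\beta,\quad\mathfrak A^\alpha_k\preceq\mathfrak A^\beta_k,\quad\text{and}\quad w\mathrel{R^\beta(z^\beta_k)}v .$$

**Lemma 31.** *The relation $(T,\prec)$ is well-founded.*

*Proof.* Suppose that $(k,\alpha_i,v_i)_{i<\omega}$ is descending, and let $\kappa=\sup_i\alpha_i$. Since $C$ is closed, $\kappa$ belongs to $C$ and is therefore sound.

The structures $\mathfrak A^{\alpha_i}_k$ form a $\preceq$-chain, whose union has the form $(V_\kappa,\in,z)$. As $\Phi$ is closed under subformulas, the elementary chain argument gives
$$\mathfrak A^{\alpha_i}_k\preceq(V_\kappa,\in,z)\qquad\text{for all }i.$$
Also $z_0=E\cap V_\kappa$. Hence $z$ is a local tower on $\kappa$ of height $k+1$, and $v_{i+1}\mathrel{R^\kappa(z_k)}v_i$ for every $i$. But $z_k=z^\kappa_k$ by Lemma 26, so $R^\kappa(z_k)$ is well-founded. This is a contradiction. ∎

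By Lemma 5, we may fix a class well-order $\Gamma\in\mathcal X[G]$ that ranks $T$.

**Proposition 32.** *In $(M,\mathcal X[G])$, the relation $R(Z_k)$ is ranked by $\Gamma$ for every standard $k$. Consequently, every old class well-order embeds into $\Gamma$, and $\Gamma$ embeds into no old class well-order.*

*Proof.* Fix a standard $k$. Relate each set $v$ to all the triples $(k,\alpha,v)$ with $\alpha\in C\cap B^k$ and $v\in V_\alpha$. We check that this is a simulation of $R(Z_k)$ in $T$.

Every $v$ is related to some triple, because $C\cap B^k$ is unbounded. Suppose that $v$ is related to $(k,\alpha,v)$ and that $w\mathrel{R(Z_k)}v$. Choose $\beta\ge\alpha$ in $C\cap B^k$ with $w\in V_\beta$. By Lemma 27(2), both $\mathfrak A^\alpha_k$ and $\mathfrak A^\beta_k$ are $\preceq(V,\in,Z{\restriction}(k+1))$. It follows that $\mathfrak A^\alpha_k\preceq\mathfrak A^\beta_k$ and $w\mathrel{R^\beta(z^\beta_k)}v$. Thus $(k,\beta,w)\prec(k,\alpha,v)$, as required. Lemma 4 now gives the ranking.

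By Proposition 24, every old well-order is a summand of $R(Z_k)$ for some standard $k$, so it embeds into $\Gamma$. If $\Gamma$ embedded into an old $\Lambda$, then so would $\Lambda+1$, contrary to Lemma 2. ∎

### E. Class forcing destroys ETR

It remains to find a recursion without a solution. We first identify a class that the extension cannot contain.

**Lemma 33.** *There is no $W\in\mathcal X[G]$ with $W_k=Z_k$ for all standard $k$.*

*Proof.* Suppose that $\dot W\in\mathcal X$ names such a class. The class
$$F=\{((p,k),x):\ p\Vdash\check x\in\dot W_{\check k}\}$$
belongs to $\mathcal X$. For each standard $k$, some $p\in G$ forces $\dot W_{\check k}=\check Z_k$, and then $Z_k=F_{(p,k)}$. By Proposition 24, every class in $\mathcal X$ is therefore $\Sigma_1(F)$, and so is a section of $U(F)$. But the class $\{e:e\notin U(F)_e\}$ belongs to $\mathcal X$ and is not such a section. ∎

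**Proposition 34.** *In $(M,\mathcal X[G])$, ETR fails along the lexicographic order $\nu\times\Gamma$.*

*Proof.* Consider the following recursion for classes $H_{k,\gamma}$, where $k<\nu$ and $\gamma\in\Gamma$. Write
$$W_0=E,\qquad W_{k+1}=\bigcup_{\gamma\in\Gamma}H_{k,\gamma},\qquad {\lhd_k}=R(W_k),$$
and require
$$H_{k,\gamma}=\{v:\ \forall w\lhd_k v\ \ \exists u\lhd_k w\ \ \exists\delta<\gamma\ \ (u\in H_{k,\delta})\}.$$
Since $W_k$ is uniformly definable from $E$ and the stages with first coordinate below $k$, this is a single first-order recursion along $\nu\times\Gamma$. Suppose that it has a solution, so that $W\in\mathcal X[G]$.

We show by induction in the metatheory that $W_k=Z_k$ for all standard $k$. This holds for $k=0$. Assume that it holds for $k$. Then $Z_{k+1}$ is the kernel of $\lhd_k$, and Proposition 32 gives a ranking $\rho$ of $\lhd_k$ by $\Gamma$.

First, $H_{k,\gamma}\subseteq Z_{k+1}$, by induction on $\gamma$. Indeed, if $v\in H_{k,\gamma}$, then every predecessor of $v$ has a predecessor in the kernel. So no predecessor of $v$ lies in the kernel, and therefore $v$ does.

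Conversely, every $v\in Z_{k+1}$ belongs to $H_{k,\rho(v)}$, by induction on $\rho(v)$. Each $w\lhd_k v$ lies outside the kernel, so it has a predecessor $u$ in the kernel. Then $\rho(u)<\rho(v)$, and $u\in H_{k,\rho(u)}$ by the induction hypothesis.

Both inductions concern first-order properties with parameters in $\mathcal X[G]$, so they are available in GBC. They give $W_{k+1}=Z_{k+1}$. Thus $W$ contradicts Lemma 33. ∎

Lemma 23 and Propositions 24, 29, 32 and 34 together give the second main result.

**Theorem 35.** *If $\mathrm{GBC}+\mathrm{ETR}$ is consistent, then it has a countable model $(M,\mathcal X)$ with a tame class forcing such that every generic extension*

1. *has the same sets as the ground model;*
2. *has a class well-order into which every old class well-order embeds, and which embeds into no old class well-order; and*
3. *does not satisfy ETR.*

*One can take $M$ to be elementarily equivalent to the sets of any given model of $\mathrm{GBC}+\mathrm{ETR}$. One can also take $M$ to be the sets of any countable model of Kelley–Morse set theory with global choice, including a transitive one.* ∎

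**Remark 36.** In $(M,\mathcal Y)$, the conditions with maximum in $B$ form a countably closed dense subclass of $\mathbb S$, so $\mathbb S$ is countably strategically closed there. It is therefore essential, both in Theorem 11 and in [2, Main Theorem (3)], that the fusion system or strategy be a class of the ground model.

## IV. Conclusion

We have shown that ETR is preserved by set forcing and can be destroyed by tame class forcing. Over models of ETR, the same line separates the forcings that never add order types from a kind that can. Without ETR, a Cohen real can already add one.

Two questions remain. Our class forcing both lengthens the well-orders and destroys ETR, and we do not know whether a pretame forcing over a model of ETR can do the first without the second. Also, our ground model is generated by a sequence of classes that it cannot collect into one class. It would be interesting to know whether ETR together with $\Sigma^1_1$ class choice suffices for every pretame extension to satisfy ETR.

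## References

[1] T. de Jong, N. Kraus, F. Nordvall Forsberg, and C. Xu, "Set-theoretic and type-theoretic ordinals coincide," in *Logic in Computer Science (LICS)*, 2023.

[2] J. D. Hamkins and W. H. Woodin, "Open class determinacy is preserved by forcing," arXiv:1806.11180, 2018.

[3] K. J. Williams, *The Structure of Models of Second-order Set Theories*, Ph.D. dissertation, City University of New York, 2018. arXiv:1804.09526.

[4] V. Gitman and J. D. Hamkins, "Open determinacy for class games," in *Foundations of Mathematics*, Contemporary Mathematics 690, 2017. arXiv:1509.01099.

[5] K. Fujimoto, "Classes and truths in set theory," *Annals of Pure and Applied Logic*, vol. 163, 2012.

[6] V. Gitman, J. D. Hamkins, P. Holy, P. Schlicht, and K. J. Williams, "The exact strength of the class forcing theorem," *Journal of Symbolic Logic*, vol. 85, 2020.

[7] S. Hachtman, "Determinacy separations for class games," *Archive for Mathematical Logic*, vol. 58, 2019.

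[8] K. Sato, "Elementary inductive dichotomy: Separation of open and clopen determinacies with infinite alternatives," *Annals of Pure and Applied Logic*, vol. 171, 2020.

[9] J. E. Baumgartner, "Iterated forcing," in *Surveys in Set Theory*, Cambridge University Press, 1983.

[10] C. J. Ash and J. F. Knight, "Pairs of recursive structures," *Annals of Pure and Applied Logic*, vol. 46, 1990.

[11] K. J. Williams, "Minimum models of second-order set theories," *Journal of Symbolic Logic*, vol. 84, 2019.

[12] U. Abraham and S. Shelah, "Forcing closed unbounded sets," *Journal of Symbolic Logic*, vol. 48, 1983.

[13] V. Gitman, J. D. Hamkins, and A. Karagila, "Kelley–Morse set theory does not prove the class Fodor principle," *Fundamenta Mathematicae*, vol. 254, 2021.

[14] S. D. Friedman, *Fine Structure and Class Forcing*, de Gruyter, 2000.

[15] P. Holy, R. Krapf, and P. Schlicht, "Characterizations of pretameness and the Ord-cc," *Annals of Pure and Applied Logic*, vol. 169, 2018.
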